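\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\conv{{\rm conv}}
\def\cV{\mathcal{V}}

\title{\bf Group pursuit of several equally fast evaders in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cossacks--robbers game in $\R^n$, in which all players have the same maximal speed and the pursuers must capture every one of $m$ evaders. Let $N_n(m)$ be the least number of pursuers who can do so from some initial position. It is classical that $N_n(1)=n+1$ and $N_n(m)\le mn+1$. We show that the second evader costs about $n$ further pursuers, while the later ones cost a bounded number on average. More precisely, $2n+m-2\le N_n(m)\le 2n+Cm$ for $2\le m\le n$, and $N_n(m)-2n$ is of order $m/(1+\log_n m)$ for $n\ge3$ and $3\le m\le \exp(n^{1/5})$, with absolute constants. The pursuit strategy keeps all evaders surrounded by means of one shared screen, which is steered with the help of a Kashin subspace.
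\end{abstract}

\section{Introduction}

Pursuit games between equally fast players go back to Rado's problem of the lion and the man, see Littlewood \cite{Li}. In the whole space $\R^n$ a single pursuer is helpless, and one asks how many are needed. For one evader the answer is due to Pshenichnyi \cite{Ps}, see also Jankovi\'c \cite{Ja}. Capture is possible exactly when the evader starts in the interior of the convex hull of the pursuers, so that $n+1$ pursuers are required.

The game with several evaders, all of whom have to be caught, is the Cossacks--robbers game of Petrov and Petrov \cite{PP}. Its basic quantity is the least number $N_n(m)$ of pursuers who capture $m$ evaders from a suitable initial position. Finding this number is the global evasion problem: against fewer pursuers, some evader survives wherever the players start. In fixed dimension, \cite{PP} shows that the least number of evaders who always defeat $N$ pursuers is of order $N\log N$, so that $N_n(m)$ is of order $m/\log m$ as $m\to\infty$. Grigorenko \cite{Gr} solved the game of three pursuers and two evaders. Chikrii and Prokopovich \cite{CP} gave further conditions for global evasion, see also Chikrii \cite{Ch}. Estimates of this kind have since been extended to other dynamics by Bannikov and Petrov \cite{BP}, and by Mozhegova and Petrov \cite{MP}.

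These results leave the role of the dimension open. The known pursuit strategies assign to each evader a team of $n+1$ pursuers which surrounds him from the outset. When $m$ is small compared with $n$ they use about $mn$ pursuers, see Example \ref{ex:teams}. On the other hand, to the best of our knowledge, the evasion results for $m\le n$ do not go beyond about $2n$ pursuers. The two sides thus differ by a factor of order $m$.

In this paper we close this gap, and prove that
\[
N_n(m)-2n\;\asymp\;\frac{m}{1+\log_n m},\qquad n\ge 3,\quad 3\le m\le \max\big\{n,\exp(n^{1/5})\big\},
\]
with absolute constants. In particular $N_n(m)=2n+O(1)$ for every fixed $m\ge2$.

The upper bound, which holds for all $m$, is Theorem \ref{th:pursuit}. One squad of $n+1$ pursuers captures the evaders in turn, and the difficulty is to keep the others surrounded in the meantime. This is done by a screen of $n+O(m)$ pursuers, shared by all evaders, together with four private followers for each of them. We show in Section \ref{sec:gates} that a surrounded evader can be confined, almost instantly, to a half--space with nearly any prescribed normal, using one follower and at most one member of the screen. The evaders decide which members are taken, and drag them around. We prove in Section \ref{sec:screen} that the screen can nevertheless be kept from flattening.

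The lower bounds form Theorem \ref{th:evasion}. For $m\le n$, the evaders force $n$ pursuers to meet at one point before the first capture, and the survivors then run in parallel. For larger $m$ they run along random lines, chosen so that no pursuer can make many captures.

\medskip
\noindent{\bf Notations:} The Euclidean norm is $|\cdot|$, the $\ell^1$ and $\ell^\infty$ norms are $|\cdot|_1$ and $|\cdot|_\infty$, and $\B$ is the closed unit ball of $\R^n$. The cardinality of a set $S$ is $|S|$, and $\log_nm:=\ln m/\ln n$. For a matrix $X$ with rows $X_i$, we denote by $\|X\|$ the Frobenius norm, by $\|X\|_{\rm op}$ the operator norm, and we set $\|X\|_1:=\sum_i|X_i|$. We often use that $\theta\B\subset\conv\{\zeta_l\}$ if and only if $\max_l\zeta_l\cdot e\ge\theta$ for all unit vectors $e$.

\section{Formulation of the game and examples}

\subsection{Strategies}

Let $n\ge2$. The $N$ pursuers and the $m$ evaders move in $\R^n$ according to
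\[
\dot x_i=u_i,\quad 1\le i\le N,\qquad\qquad \dot y_j=v_j,\quad 1\le j\le m,
\]
where the controls are measurable maps from $[0,\infty)$ to $\B$. Evader $j$ is captured when $y_j(t)=x_i(t)$ for some $i$. A pursuer stays in the game after a capture.

\begin{definition}
A pursuit strategy is a non--anticipative map $(v_j)\longmapsto(u_i)$, in the sense of Elliott and Kalton {\rm\cite{EK}}. It is winning if, for all controls $(v_j)$, every evader is captured at some time. We denote by $N_n(m)$ the least $N$ for which a winning strategy exists from some position with $x_i(0)\neq y_j(0)$ for all $i,j$.
\end{definition}

The number $N_n(m)$ is non--decreasing in $m$. The game is invariant under translations, and under simultaneous dilations of space and time.

Our evaders will use feedback rules. Each keeps a constant velocity between switching times, and chooses the velocity and the next switching time from the current positions. The switching times may accumulate, from the left, at one instant. Against a non--anticipative strategy, such a rule produces a control by induction on the switching times. Hence a rule which saves one evader against all trajectories of the pursuers excludes a winning strategy.

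\subsection{Pursuit by parallel approach}

Fix an evader $y$ with control $v$. The {\it offset} of a pursuer $x$ is $z:=x-y$. The pursuer {\it shadows} $y$ if $u=v$, which keeps $z$ constant. He {\it slides} along a unit vector $e$ if
\[
u=v+\lambda e,\qquad \lambda:=-v\cdot e+\sqrt{(v\cdot e)^2+1-|v|^2}.
\]
Then $|u|=1$, $\dot z=\lambda e$ and $\lambda\ge\max\{0,-2v\cdot e\}$. Therefore
\begin{equation}\label{slide}
-e\cdot\big(y(t)-y(t')\big)\le\tfrac12|z(t)-z(t')|,\qquad t'\le t.
\end{equation}
Finally, he {\it guards} $y$ if he slides along $-z/|z|$. This is the classical parallel approach. Until capture, the offset keeps its direction and its length does not increase, so that
\begin{equation}\label{guard}
\frac{z}{|z|}\cdot\big(y(t)-y(t')\big)\le\tfrac12|z(t')|,\qquad t'\le t.
\end{equation}

\begin{lemma}[Pshenichnyi \cite{Ps}]\label{lem:psh}
Suppose that the offsets of $n+1$ pursuers have length at most $D$, and that their convex hull contains $\B$. By guarding, they capture $y$ within time $(n+1)D^2$.
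\end{lemma}

\begin{proof}
At each time one of the offsets satisfies $v\cdot z/|z|\ge|v|/D$. For this pursuer $\lambda\ge|v|/D+\sqrt{1-|v|^2}\ge1/D$. The sum of the lengths thus decreases at rate at least $1/D$.
\end{proof}

\begin{example}\label{ex:teams}
{\rm The following nested construction is of the type used in \cite{PP}. Suppose that $N$ pursuers capture $m$ evaders in bounded time. Put a very small copy of their position at one vertex of a simplex, $n$ new pursuers at the other vertices, and a new evader at the centre. The small game ends before anybody has moved far, and Lemma \ref{lem:psh} then applies to the new evader. By induction, $N_n(m)\le mn+1$.}
\end{example}

\subsection{Evasion along straight lines}

The next two facts are standard.

\begin{lemma}\label{lem:run}
Let some evaders, at distinct points of a hyperplane $H$ and not yet captured, run with a constant unit velocity $v$ orthogonal to $H$.

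{\rm(i)} A pursuer who starts outside the open half--space $H+(0,\infty)v$ captures none of them.

{\rm(ii)} Any pursuer captures at most one of them.
\end{lemma}

\begin{proof}
If $z\ne0$ and $z\cdot v\le0$, then $|z-tv|>t$ for all $t\ge0$. If $y\ne y'$ lie in $H$, then $|y+tv-y'-t'v|>|t-t'|$.
\end{proof}

\section{Main results}

\begin{theorem}\label{th:pursuit}
There is an absolute constant $C$ such that, for all $n\ge2$ and $m\ge1$,
\[
N_n(m)\le 2n+\frac{Cm}{1+\log_nm}.
\]
The capture times are bounded independently of the controls of the evaders.
\end{theorem}

\begin{theorem}\label{th:evasion}
{\rm(i)} If $2\le m\le n$, then $N_n(m)\ge 2n+m-2$.

{\rm(ii)} There is an absolute constant $n_0$ such that $N_n(m)\ge m/(2+2\log_nm)$ whenever $n\ge n_0$ and $m\le\exp(n^{1/5})$.
\end{theorem}

The proofs are given in Sections \ref{sec:pursuit} and \ref{sec:evasion}. The two theorems combine as follows.

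\begin{theorem}\label{th:order}
There are absolute constants $c,C>0$ such that, for $n\ge3$ and $3\le m\le\max\{n,\exp(n^{1/5})\}$,
\[
\frac{cm}{1+\log_nm}\le N_n(m)-2n\le\frac{Cm}{1+\log_nm}.
\]
\end{theorem}

\begin{proof}
Only the lower bound needs an argument. For $m\le n$ we have $N_n(m)-2n\ge m-2\ge m/3$. For $m>n$, monotonicity gives $N_n(m)\ge3n-2$, and hence $N_n(m)-2n\ge N_n(m)/7$. If $n\ge n_0$, we conclude by Theorem \ref{th:evasion} (ii). The finitely many remaining pairs $(n,m)$ only affect $c$.
\end{proof}

\begin{remark}
{\rm(i)} For $n\ge3$, one of three evaders always escapes from $2n$ pursuers. For two evaders we have $N_n(2)\in\{2n,2n+1\}$. The question whether two evaders always defeat $2n$ pursuers goes back, as far as we know, to Chikrii. We do not decide it, and we claim no novelty for the case $m=2$ of Theorem \ref{th:evasion} {\rm(i)}.

{\rm(ii)} By {\rm\cite{PP}}, Theorem \ref{th:pursuit} has the right order in $m$ for each fixed $n$. We do not know whether its dependence on $n$ remains sharp for $m>\exp(n^{1/5})$.

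{\rm(iii)} Part of the literature restricts the evaders to locally finite sets of switching times. Theorems \ref{th:pursuit} and \ref{th:evasion} {\rm(ii)} are not affected by this restriction. The proof of Theorem \ref{th:evasion} {\rm(i)} does use one accumulation point.
\end{remark}

\section{Gates and their renewal}\label{sec:gates}

Throughout this section we fix an evader $y$, and all statements are understood up to his capture. We first observe that confining $y$ to a half--space allows any pursuer to move his offset in the normal direction.

\begin{lemma}\label{lem:shift}
Let $|e|=1$, $\beta,c\ge0$ and $\eta>0$. A pursuer has a manoeuvre, starting at time $t_0$, with the following property. If $e\cdot(y(t)-y(t_0))\le c$ while it is running, then it lasts at most $(\beta+c+\eta)^2/\eta$, and it ends with $|z-z(t_0)-\beta e|\le\eta$.
\end{lemma}

\begin{proof}
Set $\omega:=\eta/(\beta+c+\eta)$ and $u:=\omega e+\sqrt{1-\omega^2}\,\big(v-(v\cdot e)e\big)\in\B$. Stop when $e\cdot(z(t)-z(t_0))$ reaches $\beta$. This quantity is at least $\omega(t-t_0)-c$, so the duration is at most $(\beta+c)/\omega$. The component of $\dot z$ orthogonal to $e$ has norm at most $\omega^2$. The final error is therefore at most $\omega(\beta+c)\le\eta$.
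\end{proof}

The pursuers will include $s$ {\it screen members}, and some {\it followers} of each evader, who stay very close to him.

\begin{definition}
A gate for $y$ consists of one follower of $y$ and at most one screen member, who guard $y$. Each of them carries a constant vector $\zeta_l$, which is a positive multiple of his offset $z_l$. The normal of the gate is $g:=\sum_l\zeta_l$. A screen member who belongs to no gate of any evader is called free, and for him we set $\zeta_l(t):=z_l(t)$.
\end{definition}

By \eqref{guard}, a gate confines the evader to a half--space for as long as it is maintained:
\begin{equation}\label{gate}
g\cdot\big(y(t)-y(t')\big)\le\frac12\sum_l|\zeta_l|\,|z_l(t')|,\qquad t'\le t.
\end{equation}
The next lemma is the central step of the pursuit strategy.

\begin{lemma}\label{lem:gate}
Let $\theta,\kappa\in(0,1]$, $R\ge1$ and $\delta:=\theta/2$. There are $K,r_0>0$, depending only on $(\theta,\kappa,R,s)$, with the following property. Let $I$ consist of free screen members and of the members of at most one gate for $y$. Assume that, at time $t_0$,
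\[
\theta\B\subset\conv\{\zeta_l(t_0):l\in I\}\subset2R\,\B,
\]
that all followers of $y$ are within distance $r\le r_0$ of him, and that two of them belong to no gate. Let $|a|=1$. Then, however the free members move, these two followers can produce within time $Kr$ a gate whose normal satisfies
\[
|g-\delta a|\le\kappa\delta.
\]
It consists of one of the two, and of at most one screen member $l\in I$, who carries his current vector $\zeta_l$.
\end{lemma}

\begin{proof}
Write $I=\{1,\dots,p\}$, with $p\le s+1$. Set $b_l:=\zeta_l(t_0)-\delta a$ if $l$ is a screen member, and $b_l:=\zeta_l$ if $l$ is a follower. Then $|b_l|\le3R$ and $\delta\B\subset\conv\{b_l\}$. We may thus write $\delta a$ as a convex combination $\sum_l\mu_lb_l$. Let
\[
\Lambda:=\frac{2(3R+s+2)}{\kappa\delta},\qquad r_l:=(1+\Lambda)^{l-1}r.
\]
We call the two followers the runner and the probe. They go through stages $l=1,\dots,p$, skipping those with $b_l=0$. In stage $l$, the runner performs the manoeuvre of Lemma \ref{lem:shift} with
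\[
e:=b_l/|b_l|,\qquad\beta:=\Lambda r\mu_l|b_l|,\qquad c:=\Lambda r_l/2,\qquad\eta:=r.
\]
If $l$ is a follower, the hypothesis of that lemma holds by \eqref{guard}, and the probe shadows $y$. If $l$ is a screen member, the probe slides along $-e$, and we stop the whole procedure if his offset moves by $\Lambda r_l$ during the stage. Until then, the hypothesis holds by \eqref{slide}.

By induction, the offset of the probe has length at most $r_l$ at the start of stage $l$. By Lemma \ref{lem:shift}, the procedure lasts at most $Kr$, where $K$ depends only on $(\Lambda,R,s)$. Set $r_0:=\kappa\delta/(4K)$.

{\it Case 1: the procedure is stopped in stage $l$, at time $t$.} The offset $z$ of the probe satisfies $|z+\Lambda r_le|\le r_l$. Give him the vector $\zeta:=|b_l|z/(\Lambda r_l)$, so that $|\zeta+b_l|\le3R/\Lambda$. Since $|\zeta_l(t)-\zeta_l(t_0)|\le2Kr$, the probe and $l$ form a gate with
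\[
|g-\delta a|=|\zeta_l(t)+\zeta-\delta a|\le2Kr+3R/\Lambda\le\kappa\delta.
\]

{\it Case 2: all stages are completed.} The offset $z$ of the runner satisfies $|z-\Lambda r\delta a|\le(p+1)r$. With the vector $\zeta:=z/(\Lambda r)$ he forms a gate on his own, and $|g-\delta a|\le(s+2)/\Lambda\le\kappa\delta$.
\end{proof}

\section{A screen which cannot be flattened}\label{sec:screen}

A screen member who belongs to a gate has his velocity dictated by an evader. We now show that the others can make up for this.

\begin{proposition}\label{prop:screen}
There is an absolute constant $C$ such that, for all $n,q\ge1$, there exist $s\le n+Cq$ and $\xi_1,\dots,\xi_s\in\R^n$ with the following property. Let $s$ pursuers start with $|x_i(0)-\xi_i|\le1$. At each time, let the velocities of at most $q$ of them be prescribed in $\B$, the set and the velocities being arbitrary measurable functions of time. Then the remaining velocities can be chosen non--anticipatively so that
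\begin{equation}\label{depth}
\B\subset\conv\{x_i(t):i\notin S\},\qquad\mbox{for all $t\ge0$ and all $S$ with $|S|\le q$.}
\end{equation}
\end{proposition}

We shall keep the coordinates of the screen in the subspace provided by the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lem:V}
There are absolute constants $\gamma\in(0,1)$ and $C_0\in\mathbb N$ such that, for every $q\ge1$ and every positive multiple $s$ of $L:=C_0q$, some subspace $V\subset\R^s$ of codimension at most $L$ satisfies

{\rm(i)} every non--zero $x\in V$ has at least $q+1$ positive coordinates;

{\rm(ii)} $|b|_1\ge\gamma\sqrt s\,|b|$ for all $b\in V^\perp$.
\end{lemma}

Let $k:=\lceil(36/\gamma)^2\rceil q$, and let $s$ be the least multiple of $L$ with $s\ge n+k+L$. Then $s\le n+Cq$ and $\dim V\ge n+k$. Denote by $\cV$ the space of $s\times n$ matrices whose columns lie in $V$. Their rows will be positions or velocities.

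\begin{lemma}\label{lem:ext}
Let $(a_r,d_r)_{r\in J}$ be at most $n$ elements of $V\times\R^n$ with
\[
|a_r|_\infty\le1,\qquad|a_r|^2\ge k,\qquad|d_r|=1,\qquad|d_r\cdot d_l|\le\frac1{2n}\quad\mbox{for }r\ne l.
\]
Let $|S|\le q$, and let $w_i\in\B$ for $i\in S$. Then some $U\in\cV$ has all its rows in $\B$, and satisfies $U_i=w_i$ for $i\in S$ and $a_r\cdot Ud_r\ge n^{-1/2}$ for $r\in J$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the compact convex set of all matrices with rows in $\B$ and with $U_i=w_i$ on $S$. Let $\pi$ be the orthogonal projection onto $\cV^\perp$. If the claim fails, the image of $\mathcal U$ under $U\longmapsto\big(\pi U,(a_r\cdot Ud_r-n^{-1/2})_r\big)$ misses the cone $\{0\}\times\R_+^J$. By strict separation, there are $W\in\cV^\perp$ and $\lambda\in\R^J_+$ such that
\begin{equation}\label{sep}
\langle P,U\rangle<n^{-1/2}\sum_r\lambda_r\le|\lambda|\quad\mbox{for all }U\in\mathcal U,\qquad\mbox{where }P:=W+Z,\quad Z:=\sum_r\lambda_ra_rd_r^\top.
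\end{equation}
The Gram matrix of the $d_r$ has its eigenvalues in $[1/2,3/2]$. Hence $|Z_i|\le2|\lambda|$ for all $i$, and $\|Z\|\ge\sqrt k|\lambda|/2$. Since $Z\in\cV$, we have $\|Z\|^2=\langle P,Z\rangle\le2|\lambda|\|P\|_1$, and so
\[
\tfrac12\sqrt k\,|\lambda|\le\|Z\|\le4\|P\|_1/\sqrt k.
\]
The columns of $W$ lie in $V^\perp$. By Minkowski's inequality, $\|W\|_1$ is at least the Euclidean norm of the vector of their $\ell^1$ norms. Lemma \ref{lem:V} (ii) then gives
\[
\gamma\sqrt s\,\|W\|\le\|W\|_1\le\|P\|_1+\sqrt s\,\|Z\|.
\]
As $s\ge k$, we deduce $\|P\|\le\|W\|+\|Z\|\le9\|P\|_1/(\gamma\sqrt k)$. By the choice of $k$, it follows that $\sum_{i\in S}|P_i|\le\sqrt q\,\|P\|\le\|P\|_1/4$. Now take $U\in\mathcal U$ with $U_i\cdot P_i=|P_i|$ for $i\notin S$. Then $\langle P,U\rangle\ge\|P\|_1/2\ge k|\lambda|/16\ge|\lambda|$, which contradicts \eqref{sep}.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:screen}.} The aim is to keep a matrix $X\in\cV$ uniformly of rank $n$.

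\medskip
{\bf Step 1.} We define an invariant. Let $\sigma_1\ge\dots\ge\sigma_n>0$ be the singular values of $X\in\cV$. If $\sigma_{r-1}>\sigma_r$, let $\Pi_r$ be the orthogonal projection of $\R^s$ onto the span of the first $r-1$ left singular vectors, and let $\Pi_1:=0$. Whenever $\Pi_r$ is defined, set
\[
h_r:=\max\big\{|X^\top a|:\ a\in V,\ \Pi_ra=0,\ |a|_\infty\le1\big\}.
\]
The $r$-th left singular vector is admissible, and every admissible $a$ has $|a|\le\sqrt s$. Thus
\begin{equation}\label{hr}
\sigma_r\le h_r\le\sqrt s\,\sigma_r.
\end{equation}
Let $\rho:=1/(10ns^2)$ and $\eps_r:=\rho^r$. Call $r$ {\it critical} if $\sigma_r\le2\eps_r$. Call $X$ {\it good} if $\sigma_r\ge\eps_r/\sqrt s$ for all $r$, and $h_r\ge\eps_r$ for all critical $r$. The first condition ensures that $\Pi_r$ is defined for critical $r$.

Let $X$ be good and $r$ critical. The maximum defining $h_r$ is attained at a vertex $a_r$ of a central section of the cube of dimension at least $k$. Such a vertex has at least $k$ coordinates equal to $\pm1$, so $|a_r|^2\ge k$. The unit vector $d_r:=X^\top a_r/h_r$ lies in the span of the right singular vectors of index at least $r$, so $|Xd_r|\le2\eps_r$. For critical $r<l$ we obtain
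\[
|d_r\cdot d_l|=\frac{|a_r\cdot Xd_l|}{h_r}\le\frac{2\sqrt s\,\eps_l}{\eps_r}\le\frac1{2n}.
\]
Lemma \ref{lem:ext} therefore applies to the critical pairs $(a_r,d_r)$.

\medskip
{\bf Step 2.} Starting from a good $X$, freeze these pairs for a period of length $\eps_n/\sqrt s$. At each instant, use the velocity matrix of least norm among those given by Lemma \ref{lem:ext}. It is a Borel function of the prescribed data. We claim that the matrix $X'\in\cV$ reached after any time $\tau\le\eps_n/\sqrt s$ is good. Primes refer to $X'$.

We have $\|X'-X\|_{\rm op}\le\sqrt s\,\tau\le\eps_n$, so each singular value moves by at most $\eps_n$. If $r$ is not critical for $X$, then $\sigma'_r>\eps_r$. In view of \eqref{hr}, it is enough to prove that $h'_r$ is defined and $h_r'\ge h_r$ when $r$ is critical for $X$.

For such an $r\ge2$, we have $\sigma_r'\le3\eps_r<\sigma'_{r-1}$ and $\sigma'_{r-1}-\sigma_r\ge\eps_{r-1}/(2\sqrt s)$. Wedin's theorem \cite{We} states that
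\[
\|\Pi_r'({\rm Id}-\Pi_r)\|_{\rm op}\le\frac{\|X'-X\|_{\rm op}}{\sigma'_{r-1}-\sigma_r}.
\]
Hence $|\Pi_r'a_r|\le\chi\tau$ with $\chi:=2s^{3/2}/\eps_{r-1}$, and this is trivially true for $r=1$ as well. The vector $a':=a_r-\Pi'_ra_r$ lies in $V$, and satisfies $\Pi_r'a'=0$ and $|a'|_\infty\le1+\chi\tau$. Moreover $a_r\cdot X'd_r\ge h_r+\tau n^{-1/2}$ and $|X'd_r|\le3\eps_r$. Consequently
\[
h'_r\ge\frac{a'\cdot X'd_r}{1+\chi\tau}\ge\frac{h_r+\tau n^{-1/2}-3\eps_r\chi\tau}{1+\chi\tau}\ge h_r,
\]
because $\chi(3\eps_r+h_r)\le5\sqrt s\,\eps_r\chi=10s^2\rho\le n^{-1/2}$. This proves the claim.

\medskip
{\bf Step 3.} Start from any $X(0)\in\cV$ with $\sigma_n>2$, which is good, and repeat Step 2. Then $X(t)$ is good for all $t$. For $|e|=1$, the vector $X(t)e$ lies in $V$ and has norm at least $\eps_n/\sqrt s$. By Lemma \ref{lem:V} (i) and compactness, its $(q+1)$-th largest coordinate is at least some $w>0$, independent of $t$ and $e$. After a dilation of space and time we may take $w=2$. Set $\xi_i:=X_i(0)$ and $x_i(t):=X_i(t)+x_i(0)-\xi_i$. Then $x_i(t)\cdot e\ge1$ for at least $q+1$ indices $i$, which gives \eqref{depth}. \qed

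\section{Proof of Theorem \ref{th:pursuit}}\label{sec:pursuit}

\subsection{Capture with $2n+O(m)$ pursuers}

Take $s$ and $(\xi_i)$ from Proposition \ref{prop:screen} with $q:=m+1$. We use $s$ screen members, four followers for each evader, and a {\it squad} of $n+1$ pursuers. Their total number is at most $2n+Cm$.

\begin{proposition}\label{prop:basic}
There are $\eps,T>0$ such that these pursuers capture all $m$ evaders by time $T$, from every position in which the $i$-th screen member is within $\eps$ of $\xi_i$ and all other players are within $\eps$ of the origin.
\end{proposition}

\begin{proof}
Let $\eps\le1/4$, $\Delta:=1/(8(m+1))$ and $t_\nu:=\nu\Delta$. The slots $[t_\nu,t_{\nu+1})$, $\nu\ge0$, are allotted cyclically to the $m$ evaders and to the squad, so that one cycle lasts $1/8$. Set $\theta_0:=1/2$ and
\[
R_\nu:=2t_{\nu+1}+2n+1+\max_i|\xi_i|,\qquad\kappa_\nu:=\frac1{8R_\nu},\qquad\delta_\nu:=\frac{\theta_\nu}2,\qquad\theta_{\nu+1}:=\frac{\kappa_\nu\delta_\nu}2.
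\]
These numbers do not depend on $\eps$. Up to time $t_{\nu+1}$, all offsets and all $y_j$ have length at most $R_\nu-2n$.

Each evader will have at most one {\it holding gate}. In addition there is at most one further gate in the whole game, called the {\it trap}. The gates of a captured evader are dissolved. Thus at most $m+1$ screen members are guarding at any time, and the free ones are steered by Proposition \ref{prop:screen}. Each evader has at least two followers outside his gates, and followers with no task shadow him.

In slot $\nu$ we apply Lemma \ref{lem:gate} at most once, at time $t_\nu$, with parameters $(\theta_\nu,\kappa_\nu,R_\nu)$. The set $I$ consists of the free members and of the holding gate of the evader concerned. In particular a screen member never guards two different evaders. The vector $\zeta_l$ of a screen member is a present or past offset, and all normals have length at most $1$. Hence all vectors $\zeta_l$ have length at most $2R_\nu$. In Steps 1 and 2 we assume that the followers are close enough for the lemma to apply and to finish within the slot. This is arranged in Step 3.

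\medskip
{\bf Step 1.} We keep all evaders surrounded. In the slot of an uncaptured evader $y$, apply Lemma \ref{lem:gate} with a unit vector $a$ such that $y(t_\nu)=|y(t_\nu)|a$. The new gate replaces his holding gate. We claim that, for every $\nu$ and every uncaptured evader,
\begin{equation}\label{encl}
\theta_\nu\B\subset\conv\{\zeta_l(t_\nu):l\in I\}.
\end{equation}
We argue by induction on $\nu$. Let $|e|=1$. By \eqref{depth}, some free member has $\zeta_l(t_\nu)\cdot e\ge1-y(t_\nu)\cdot e$. This is enough if $y(t_\nu)\cdot e\le1/2$, which is the case before the first holding gate is built.

Otherwise, let the holding gate date from slot $\mu<\nu$, with normal $g$ and prescribed direction $a$. Since $t_\nu-t_\mu\le1/8$, we have $y(t_\mu)\cdot e>3/8$. Hence $a\cdot e\ge2\kappa_\mu$ and $g\cdot e\ge\kappa_\mu\delta_\mu$. One of the at most two members of the gate then has $\zeta_l\cdot e\ge\theta_{\mu+1}\ge\theta_\nu$. This proves \eqref{encl}.

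\medskip
{\bf Step 2.} The squad deals with the evaders one at a time. Let $p_0,\dots,p_n$ be the vertices of a regular simplex circumscribed about $2\B$, so that $|p_i|=2n$. The members of the squad shadow their current target $y$, and are put in position one after another, as follows.

Let $z$ be the offset of the $i$-th member at the start of a squad slot $\nu$. Write $p_i-z=\beta a$ with $|a|=1$ and $0\le\beta\le R_\nu$. By \eqref{encl}, Lemma \ref{lem:gate} produces a gate for $y$ with this direction $a$, which becomes the trap. Its normal satisfies $|g|\ge\delta_\nu/2$, and $e:=g/|g|$ satisfies $|e-a|\le2\kappa_\nu$. By \eqref{gate}, the hypothesis of Lemma \ref{lem:shift} holds with $c:=4R_\nu^2/\delta_\nu$ while the trap is maintained. The $i$-th member performs that manoeuvre with $\eta:=1/2$, while Step 1 goes on. He ends with an offset within $1/2+2\kappa_\nu R_\nu\le1$ of $p_i$, and resumes shadowing. The trap is dissolved, and the next member starts in the next squad slot.

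When all $n+1$ members are in position, the convex hull of their offsets contains $\B$. They capture $y$ by Lemma \ref{lem:psh}, with $D=2n+1$. Whenever the target is captured, in this or any other way, the squad turns to the next evader.

There are at most $m(n+2)$ operations of the squad. The duration of each is bounded in terms of $n$, $m$ and the slot in which it starts. Hence all evaders are captured by a time $T$ which depends neither on their controls nor on $\eps$.

\medskip
{\bf Step 3.} We choose $\eps$. Let $M$ be the number of slots starting in $[0,T]$. Let $K$ be the largest, and $r_0$ the smallest, of the corresponding constants in Lemma \ref{lem:gate}. The followers start within $2\eps$ of their evaders. Shadowing and guarding do not increase offsets, and one application of the lemma turns a bound $r$ into at most $(1+2K)r$. It is therefore enough that
\[
2\eps(1+2K)^M\le\min\big\{r_0,\Delta/(2K)\big\}.\qedhere
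\]
\end{proof}

\subsection{Many evaders}

For $m\le n$ we have $1+\log_nm\le2$, and Theorem \ref{th:pursuit} follows from Proposition \ref{prop:basic}. For $m>n$ we nest this proposition in the manner of \cite{PP}. Applied to $n$ evaders, it uses $A$ pursuers, with $n<A\le Cn$. It prescribes $A$ reference points for them, and a tolerance $\eps$.

Say that $(M,p)$ is {\it feasible} if $M$ pursuers capture $p$ evaders in bounded time from some position with all players at distinct points. We claim that $(AM,Ap+Mn)$ is then feasible. Place a small copy of the given position within $\eps/2$ of each reference point, scaled so that its game is over by time $\eps/2$. Add $Mn$ evaders within $\eps/2$ of the origin, keeping all points distinct. At time $\eps/2$, the $Ap$ evaders of the copies have been captured. Form $M$ teams, each with one pursuer from every copy. By Proposition \ref{prop:basic}, each team captures $n$ of the added evaders.

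Since $(1,0)$ is feasible, so is $(A^j,jnA^{j-1})$ for all $j\ge1$. Take the largest $j$ with $jnA^{j-1}\le m$. At most $2m/(jnA^{j-1})$ independent copies of this position suffice for $m$ evaders. Hence $N_n(m)\le2mA/(jn)\le2Cm/j$. Finally $m<(j+1)nA^j\le A^{3j}$, and $\log_nA$ is bounded by an absolute constant. Thus $1+\log_nm\le C'j$, which completes the proof. \qed

\section{Proof of Theorem \ref{th:evasion}}\label{sec:evasion}

The pursuers start at a positive distance from the evaders. After a short preliminary move, we may thus assume that the last coordinates of the evaders are pairwise distinct.

\subsection{Forcing $n$ pursuers to meet}

We prove (i). It suffices to defeat $N=2n+m-3$ pursuers. The evaders first move horizontally, that is, with last coordinate fixed, and so they never meet each other.

At a switching time of evader $j$, let $d_j>0$ be his distance to the $n$-th nearest pursuer. A system of $n-1$ homogeneous linear inequalities in $\R^{n-1}$ has a non--zero solution. He can therefore choose a horizontal unit vector $v$ with $v\cdot(x_i-y_j)\le0$ for the $n-1$ nearest pursuers. He runs with velocity $v$ for time $d_j/4$. These pursuers do not capture him, by Lemma \ref{lem:run} (i), and the others remain at distance at least $d_j/2$. He is thus safe before the limit $\tau_j\le\infty$ of his switching times.

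If $\tau:=\min_j\tau_j$ is infinite, nobody is captured. Otherwise, let $p\ge1$ be the number of evaders with $\tau_j=\tau$. For each of them $d_j$ tends to zero along the switching times, so that at least $n$ pursuers are at $y_j(\tau)$ at time $\tau$. These points are distinct, and so $pn\le N$. As $N<3n$, we get $p\le2$. Also $p<m$, since $N<2n$ when $m=2$. The other $m-p$ evaders are still uncaptured at time $\tau$.

Choose a hyperplane $H$ through all $m$ points $y_j(\tau)$, and through $n-m$ of the other $N-pn$ pursuers, or through all of them if there are fewer. The number of pursuers outside $H$ is at most
\[
\max\{0,N-pn-(n-m)\}=\max\{0,2m-3-(p-1)n\}<2(m-p).
\]
One of the open half--spaces bounded by $H$ therefore contains fewer than $m-p$ pursuers. The $m-p$ survivors run into it, orthogonally to $H$. By Lemma \ref{lem:run}, one of them is never captured. \qed

\subsection{Random straight lines}

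We prove (ii), and may assume $m\ge2$. Write $y_1,\dots,y_m$ for the starting points. Evader $j$ will run with a constant unit velocity $v_j$, chosen so that no pursuer captures more than $2+2\log_nm$ evaders. This implies the claim.

\medskip
{\bf Step 1.} We choose small samples, as for the $\eps$--nets of Haussler and Welzl \cite{HW}. A {\it ball centred at $j$} is a set of indices $D(j,\varrho):=\{i:|y_i-y_j|\le\varrho\}$, $\varrho\ge0$. There are at most $m^2$ balls. Fix $j$. For $0\le h\le\lceil\log_2m\rceil$, let $E_h$ consist of the $\min\{2^h,m\}$ evaders nearest to $y_j$. Draw $\lceil6\sqrt n\ln m\rceil$ independent uniform elements of $E_h$. A ball containing a proportion at least $1/(2\sqrt n)$ of $E_h$ is missed with probability at most $m^{-3}$. Some sample thus meets all such balls. Let $C_j$ be the union of $\{j\}$ and of these samples over $h$.

Every ball $D'$ centred at $j$ lies in some $E_h$ with $|E_h|\le2|D'|$. Hence, for all balls $D\subset D'$,
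\begin{equation}\label{net}
D\cap C_j=\emptyset\quad\Longrightarrow\quad|D'|>\sqrt n\,|D|.
\end{equation}
Since $\ln m\le n^{1/5}$, we have $|C_j|=O(n^{9/10})$, which is at most $n/2$ for large $n$.

\medskip
{\bf Step 2.} Draw the $v_j$ independently, with $v_j$ uniform among the unit vectors orthogonal to $y_i-y_j$ for all $i\in C_j$. A uniform unit vector $v$ in dimension $d$ satisfies $\mathbb P[|v\cdot e|>t]\le2\exp(-dt^2/2)$ for $|e|\le1$, see \cite[Lemma 2.2]{Ba}. Here $d\ge n/2$, and $4m^3\exp(-n/400)<1$ for large $n$. We may therefore fix the velocities so that
\begin{equation}\label{orth}
|v_j\cdot(y_i-y_l)|\le\tfrac1{10}|y_i-y_l|\quad\mbox{for all }i,j,l,\qquad|v_i\cdot v_j|\le\tfrac1{10}\quad\mbox{for }i\ne j.
\end{equation}

{\bf Step 3.} Suppose that one pursuer captures $p\ge3$ evaders, labelled $1,\dots,p$, at times $t_1\le\dots\le t_p$. Then
\[
|y_{l+1}+t_{l+1}v_{l+1}-y_l-t_lv_l|\le t_{l+1}-t_l,\qquad1\le l<p.
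\]
Set $\varrho_l:=|y_l-y_{l-1}|>0$ for $l\ge2$. The triangle inequality gives $\varrho_l\le2t_l$. Taking the inner product with $v_{l+1}$ gives $\frac9{10}t_l\le v_{l+1}\cdot(y_l-y_{l+1})$. For $2\le l<p$ and $i\in C_{l+1}$, the choice of $v_{l+1}$ and \eqref{orth} then yield
\[
\varrho_l\le\tfrac{20}9\,v_{l+1}\cdot(y_l-y_{l+1})=\tfrac{20}9\,v_{l+1}\cdot(y_l-y_i)\le\tfrac29|y_l-y_i|.
\]
Thus $D_l:=D(l,2\varrho_l)$ misses $C_{l+1}$. The choice $i=l+1$ shows that $\varrho_{l+1}\ge2\varrho_l$, and so $D_l\subset D_{l+1}$. By \eqref{net}, $|D_{l+1}|>\sqrt n\,|D_l|$. We conclude that $m\ge|D_p|\ge n^{(p-2)/2}$, that is, $p\le2+2\log_nm$. \qed

\section{Appendix: proof of Lemma \ref{lem:V}}

Call a subspace of $\R^L$ {\it $\gamma$--spread} if $|x|_1\ge\gamma\sqrt L\,|x|$ on it. Spread subspaces of proportional dimension were found by Kashin \cite{Ka}. We use the volume ratio theorem of Szarek and Tomczak-Jaegermann \cite{ST}, see \cite[Theorem 6.1]{Pi}, in the following form. Let a symmetric convex body $Q$ in a $d$--dimensional Euclidean space contain the unit ball, and have at most $A^d$ times its volume. Then, with probability at least $1-2^{-d}$, the section of $Q$ by a uniformly distributed subspace of a given dimension at most $2d/3$ has radius at most $C(A)$.

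\medskip
{\bf Step 1.} Let $C_0\ge12$ be a multiple of $3$, let $L=C_0q$, and let $\1:=(1,\dots,1)\in\R^L$. The body $Q:=\{x\in\1^\perp:|x|_1\le\sqrt L\}$ contains the unit ball of $\1^\perp$. The double cone over $Q$ with apexes $\pm\1/\sqrt L$ lies in the $\ell^1$ ball of radius $\sqrt L$. Hence $\frac2L{\rm vol}(Q)\le(2\sqrt L)^L/L!$, and the theorem applies in $\1^\perp$ with an absolute constant $A$.

Take a uniformly distributed pair of subspaces $G_0\subset F_0\subset\1^\perp$, of dimensions $L/3$ and $L/3+2q+1$. Set $G:=G_0+\R\1$ and $F:=F_0+\R\1$. With positive probability, both $F_0$ and $G^\perp\subset\1^\perp$ are $\gamma_0$--spread, where $\gamma_0\in(0,1)$ is absolute and independent of $C_0$. Fix such a pair.

For $x\in F_0$ and $t\in\R$, we have $|x+t\1|_1\ge L|t|$ and $|x+t\1|_1\ge|x|_1-L|t|$. Thus $3|x+t\1|_1\ge|x|_1+L|t|$, and $F$ is $\gamma_0/3$--spread. If $x\in G^\perp$ has at most $q$ positive coordinates, then $|x|_1\le2\sqrt q\,|x|$, because its coordinates sum to zero. We choose $C_0>4/\gamma_0^2$, which forces $x=0$.

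\medskip
{\bf Step 2.} We pass to $\R^s$ by a perturbation along the moment curve, as in Gale's construction of neighbourly polytopes \cite{Ga}. Let $J:\R^L\longrightarrow\R^s$ repeat each coordinate $s/L$ times. Then $JF$ is $\gamma_0/3$--spread in $\R^s$. Let $\mathcal P\subset\R^s$ be the space of vectors $(P(1),\dots,P(s))$, with $P$ a polynomial of degree at most $2q$. Let $\varphi$ be an isomorphism from $\mathcal P$ onto a complement of $G$ in $F$. For $\eta>0$, define $V$ by
\[
V^\perp:=\big\{J(g+\varphi P)+\eta P:\ g\in G,\ P\in\mathcal P\big\}.
\]
This space has dimension at most $L$. The map $(g,P)\longmapsto J(g+\varphi P)$ is injective with image $JF$. By compactness, (ii) holds with $\gamma:=\gamma_0/6$ once $\eta$ is small enough.

Let $x\in V$ be non--positive outside a set $S$ with $|S|\le q$. The vector of block sums $J^\top x$ lies in $G^\perp$ and has at most $q$ positive coordinates, so it vanishes by Step 1. It follows that $x$ is orthogonal to $\mathcal P$. The polynomial $\prod_{i\in S}(t-i)^2$ shows that $x$ vanishes outside $S$. The Lagrange polynomials of $S$ then show that $x=0$. This proves (i). \qed

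{\small
\begin{thebibliography}{99}

\bibitem{Ba} K.~Ball. An elementary introduction to modern convex geometry. In {\em Flavors of geometry}, pages 1--58. Cambridge University Press, 1997.

\bibitem{BP} A.S. Bannikov and N.N. Petrov. Linear non--stationary differential pursuit games with several evaders. {\em Vestnik Udmurtskogo Universiteta. Matematika. Mekhanika. Komp'yuternye Nauki}, (3):3--12, 2014.

\bibitem{Ch} A.A. Chikrii. {\em Conflict--controlled processes}. Kluwer, 1997.

\bibitem{CP} A.A. Chikrii and P.V. Prokopovich. The evasion problem in the interaction of groups of linear objects. {\em Doklady Akademii Nauk}, 333(5):591--593, 1993.

\bibitem{EK} R.J. Elliott and N.J. Kalton. {\em The existence of value in differential games}. Memoirs of the American Mathematical Society 126, 1972.

\bibitem{Ga} D.~Gale. Neighborly and cyclic polytopes. In {\em Convexity}, Proceedings of Symposia in Pure Mathematics VII, pages 225--232. American Mathematical Society, 1963.

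\bibitem{Gr} N.L. Grigorenko. The pursuit problem in $n$--person differential games. {\em Mathematics of the USSR--Sbornik}, 63(1):35--45, 1989.

\bibitem{HW} D.~Haussler and E.~Welzl. $\eps$--nets and simplex range queries. {\em Discrete \& Computational Geometry}, 2:127--151, 1987.

\bibitem{Ja} V.~Jankovi\'c. About a man and lions. {\em Matemati\v cki Vesnik}, 2:359--362, 1978.

\bibitem{Ka} B.S. Kashin. Diameters of some finite--dimensional sets and classes of smooth functions. {\em Izvestiya Akademii Nauk SSSR, Seriya Matematicheskaya}, 41(2):334--351, 1977.

\bibitem{Li} J.E. Littlewood. {\em A mathematician's miscellany}. Methuen, 1953.

\bibitem{MP} E.S. Mozhegova and N.N. Petrov. The differential game ``Cossacks--robbers'' on time scales. {\em Izvestiya Instituta Matematiki i Informatiki Udmurtskogo Gosudarstvennogo Universiteta}, 62:56--70, 2023.

\bibitem{PP} N.N. Petrov and N.~Nikandrovich Petrov. The ``Cossack--robber'' differential game. {\em Differentsial'nye Uravneniya}, 19(8):1366--1374, 1983.

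\bibitem{Pi} G.~Pisier. {\em The volume of convex bodies and Banach space geometry}. Cambridge University Press, 1989.

\bibitem{Ps} B.N. Pshenichnyi. Simple pursuit by several objects. {\em Cybernetics}, 12(3):484--485, 1976.

\bibitem{ST} S.J. Szarek and N.~Tomczak-Jaegermann. On nearly Euclidean decomposition for some classes of Banach spaces. {\em Compositio Mathematica}, 40(3):367--385, 1980.

\bibitem{We} P.-\AA. Wedin. Perturbation bounds in connection with singular value decomposition. {\em BIT}, 12:99--111, 1972.

\end{thebibliography}}

\end{document}
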